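\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\Cp}{\mathsf{C}}
\newcommand{\Rt}{\mathsf{R}}
\newcommand{\Pd}{P_{\mathrm{del}}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title{On the Rate-Power Region of Bandlimited AWGN Channels with Saturating Energy Harvesters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textit{Simultaneous wireless information and power transfer} (SWIPT) is studied over a bandlimited complex \textit{additive white Gaussian noise} (AWGN) channel. The \textit{energy harvester} (EH) saturates and responds to the continuous-time envelope, and all stationary inputs are allowed. For an EH whose efficiency peaks at one amplitude, the boundary of the \textit{rate-power} (RP) region is determined within a constant factor in rate, uniformly over signal-to-noise ratios (SNRs) bounded away from zero. Near the maximum delivered power, the exact asymptotics are obtained: giving up power $\Delta$ buys, at fixed SNR, a rate asymptotic to an explicit multiple of $(\ln\ln\Delta^{-1})^2/\ln\Delta^{-1}$. A single-sideband phase modulation attains this rate. At the other end of the region, for an EH with a turn-on or clipping corner, it is shown that delivering $u$ more power than the Gaussian input costs a rate of only $\exp(-\Theta(u^{-4/5}))$. Independent symbols, even with time sharing, miss the optimal order at both ends. As an application, the capacity of constant-envelope modulation is found asymptotically as its out-of-band power tends to zero.
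\end{abstract}

\section{Introduction}

A radio signal can carry a message and power a receiver at the same time. The resulting tradeoff was formulated in \cite{Varshney,Grover}, and it depends strongly on the nonlinearity of the EH \cite{Survey}. Varasteh, Rassouli and Clerckx \cite{VRC} showed that the tradeoff disappears when the amplitude is unconstrained and the delivered power is an even polynomial of degree at least four in the amplitude. Rare large symbols then deliver any power at negligible cost in rate.

Two problems left open in \cite{VRC} separate this result from a physical link. The first is saturation. A real EH is inefficient at both low and high amplitudes, so its response is bounded. The second is that the EH is driven by the whole waveform, including its values between the symbols. The constraint then couples all symbols. The waveform analysis in \cite{VRC} is restricted to \textit{independent and identically distributed} (iid) symbols, and its authors suggest that correlation should help.

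Saturating EHs were subsequently treated in \cite{Morsi}, and circuit memory in \cite{Shanin}. In these works the EH is driven symbol by symbol, so the effect of a strict bandwidth limit is absent. Combining a bandwidth limit with a constraint on the envelope is an old difficulty. Shannon's peak-limited bandlimited channel \cite{Shannon} is still understood only through bounds \cite{Wang,Peleg}. Constant-envelope signals have been studied at high SNR with bandwidth measured by Carson's rule \cite{Kuo}. To our knowledge, no matching bounds were available at either end of the RP region of a bandlimited waveform with a saturating EH.

This paper treats saturation, bandwidth and correlation together. Its contributions are as follows.
\begin{itemize}
\item First, we determine the whole RP boundary within a constant factor in rate, and find its exact asymptotics near the maximum delivered power. Symbol-by-symbol models predict a positive rate at that point. The true rate is zero, but it recovers with only logarithmic dependence on the power given up.
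\item Second, we determine the order of the exponent of the rate loss near the AWGN capacity. The loss is positive but smaller than every power of the gain in delivered power. This is the form in which the absence of a tradeoff in \cite{VRC} survives saturation.
\item Third, we prove that correlation is necessary at both ends, confirming the suggestion of \cite{VRC} for saturating EHs.
\item Fourth, we obtain the capacity of constant-envelope modulation with vanishing out-of-band power, including the leading constant.
\end{itemize}

Several ingredients come from earlier work. The entropy of analytic functions goes back to Kolmogorov and Tikhomirov \cite{KT}. Unimodular signals with one-sided spectrum are classical \cite{Voelcker} and underlie single-sideband frequency shift keying \cite{Kassan}. Fourier comparison of nearly optimal inputs with the Gaussian appears in \cite{CPW}, and transport inequalities are applied to good codes in \cite{PV}. That fine input structure can cost exponentially little rate is known from \cite{WV}. We also use Riesz products from harmonic analysis.

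\textit{Organization}: Section \ref{S2} defines the problem and Section \ref{S3} states the results. Section \ref{S4} treats constant-envelope modulation. Sections \ref{S5} and \ref{S6} contain open questions and conclusions. The proofs of the theorems are in the Appendices.

\textit{Notations}: Rates are in nats per symbol, and $\sinc t=\sin(\pi t)/(\pi t)$. We write $f^*(z)=\overline{f(\bar z)}$ and $\langle\xi,x\rangle=\re\sum_l\bar\xi_lx_l$. The average over randomness and time is $\Eb[F]=\E\int_0^1F(t)\,dt$. Positive constants $c,C$ may change from line to line, and $\asymp$ means equality up to such constants.

\section{System Model, Problem Definition and Preliminaries}\label{S2}

The information receiver observes
\begin{equation}
y_l=x_l+n_l,\qquad l\in\mathbb Z,
\end{equation}
where the $n_l$ are iid $\mathcal{CN}(0,1/S)$. An input is any stationary complex sequence with finite second moment, independent of the noise. Write its spectral representation as $x_l=\int_{(-\pi,\pi]}e^{i\omega l}dZ(\omega)$. The baseband waveform is
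\begin{equation}
X(t)=\int_{(-\pi,\pi]}e^{i\omega t}\,dZ(\omega).
\end{equation}
This is the usual series $\sum_lx_l\sinc(t-l)$, except that a spectral line at the band edge is assigned to $+\pi$. The process has entire sample paths, is stationary under integer shifts, and satisfies
\begin{equation}\label{bern}
\E|X(t)|^2=\E|x_0|^2,\qquad \E|X^{(j)}(t)|^2\le\pi^{2j}\E|x_0|^2 .
\end{equation}

The EH follows the envelope through a bounded function $g\ge0$, and the power harvested from noise is neglected. The delivered power and the information rate are
\begin{equation}
\Pd(x)=\Eb\,g(|X|),\qquad \Rt(x)=\lim_{n\to\infty}\tfrac1nI(x_1^n;y_1^n).
\end{equation}
By subadditivity, the limit is also an infimum. Both quantities are affine in the law of $x$, so mixtures describe time sharing. We study the information capacity
\begin{equation}\label{cap}
\Cp(P_d)=\sup\{\Rt(x):\ \E|x_0|^2\le P_a,\ \Pd(x)\ge P_d\},
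\end{equation}
whose graph bounds the RP region. Let $\Cp_{\rm iid}$ be the same supremum over finite mixtures of iid inputs.

We use two separate assumptions on the EH.

\textit{Assumption A (one peak of efficiency)}: For some $s\ge1$ and all $r>0$,
\begin{equation}\label{A}
c\min\{1,|r-1|^s\}\le1-g(r)/r^2\le C|r-1|^s .
\end{equation}
The units are chosen so that the efficiency $g(r)/r^2$ peaks at $r=1$ with value $1$. Under this assumption we take $0<P_a\le1$. The maximum delivered power is then $P_a$, attained by sending a unit tone for a fraction $P_a$ of the time. We call $d(r)=r^2-g(r)$ the wasted power.

\textit{Assumption B (a corner)}: The function $g$ is continuous, and constant for large $r$. The map $z\mapsto g(|z|)$ is $C^\infty$ except on finitely many circles $|z|=a_i>0$, and is smooth up to each circle from either side. The jump $\beta_i$ of $g'$ at $a_i$ is nonzero for at least one $i$.

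\begin{rem}
After normalization, the logistic model of \cite{Bosh} satisfies Assumption A with $s=2$. The model with sensitivity and saturation thresholds \cite{Alevizos},
\[
g(r)=\min\{1,(r^2-r_0^2)^+/(1-r_0^2)\},\qquad 0<r_0<1,
\]
satisfies Assumption A with $s=1$, and also Assumption B.
\end{rem}

\section{Main Results}\label{S3}

We begin with the region as a whole and its high-power end.

\begin{thm}\label{T1}
Let Assumption A hold and fix $S_0>0$. For $S\ge S_0$ and $0<\Delta\le P_a$, put
\begin{equation}\label{LL}
L=2+\frac1s\ln\frac1\Delta,\qquad \Lambda=\ln(1+S)+3\ln L .
\end{equation}
As $\Lambda/L\to0$, uniformly in $S\ge S_0$,
\begin{equation}\label{sharp}
\Cp(P_a-\Delta)=(1+o(1))\,P_a\,\frac{\Lambda^2}{4L}.
\end{equation}
Moreover, for all such $S$ and $\Delta$, with constants depending only on $g,P_a,S_0$,
\begin{equation}\label{whole}
\Cp(P_a-\Delta)\asymp\min\Big\{\ln(1+S),\ \frac{\Lambda^2}{L}\Big\}.
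\end{equation}
\end{thm}
\textit{Proof}: See Appendix \ref{AB}.

For fixed $S$ and $\Delta\to0$, the theorem gives
\begin{equation}\label{fixed}
\Cp(P_a-\Delta)\sim\frac{9sP_a}{4}\,\frac{(\ln\ln\Delta^{-1})^2}{\ln\Delta^{-1}} .
\end{equation}
The leading term does not depend on the SNR, and $\Cp(P_a)=0$. If the EH responded only to the samples, on-off phase modulation would deliver $P_a$ at a positive rate.

\begin{rem}
A nearly constant envelope prevents $X$ from vanishing in a complex strip of half-width about $L/2\pi$. Its phase is therefore analytic there, which limits its entropy. To attain the bound we filter the unimodular signal $e^{i\omega_ct}(p^*(t)/p(t))^m$, where $p$ is a slowly varying multicarrier signal. The carrier $\omega_c$ is placed near one band edge, so the single spectral tail has the whole band in which to decay.
\end{rem}

Next we consider the high-rate end. Let $\Cp_0=\ln(1+SP_a)$, and let $P_G$ be the power delivered by iid $\mathcal{CN}(0,P_a)$ symbols.

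\begin{thm}\label{T2}
Let Assumption B hold and fix $P_a,S>0$. For all sufficiently small $u>0$,
\begin{equation}
\exp(-Cu^{-4/5})\le\Cp_0-\Cp(P_G+u)\le\exp(-cu^{-4/5}).
\end{equation}
\end{thm}
\textit{Proof}: See Appendix \ref{AC}.

\begin{rem}
The exponent can be read as follows. Structure on the amplitude scale $1/k$ costs a rate of $e^{-\Theta(k^2)}$. Near a corner of $g$, such structure changes the mean of $g$ by order $k^{-2}$. A smooth envelope can exploit it only near turning points, which occupy a fraction $k^{-1/2}$ of the time. The gain is thus of order $k^{-5/2}$.
\end{rem}

Neither end can be reached with independent symbols.

\begin{thm}\label{T3}
Fix $P_a$ and $S$. Under Assumption A, $\Cp_{\rm iid}(P_a-\Delta)\le C\Delta^{c}$. Under Assumption B, as $u\to0$,
\[
\Cp_0-\Cp_{\rm iid}(P_G+u)\ge\exp(-u^{-2/3-o(1)}).
\]
\end{thm}
\textit{Proof}: See Appendix \ref{AD}.

\section{Application}\label{S4}

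Let $U(t)$ be a stationary, mean-square continuous process with $|U(t)|=1$ and power at most $\Delta$ outside the band $(-\pi,\pi]$. The receiver observes the samples of its in-band part in noise of variance $1/S$. Let $\Cp_{\rm CE}(\Delta)$ be the supremum of the resulting information rates.

\begin{cor}
With $s=2$ in (\ref{LL}), $\Cp_{\rm CE}(\Delta)\sim\Lambda^2/(4L)$ as $\Lambda/L\to0$ with $S\ge S_0$. In particular, at fixed SNR,
\[
\Cp_{\rm CE}(\Delta)\sim\frac92\,\frac{(\ln\ln\Delta^{-1})^2}{\ln\Delta^{-1}} .
\]
\end{cor}
\textit{Proof}: The in-band part $X$ has power at most $1$ and satisfies $\Eb(|X|-1)^2\le\Delta$. The converse in Appendix \ref{AB} uses only the power constraint, $\Eb\,d(|X|)\le\Delta$, and $d(r)\ge cr^2\min\{1,|r-1|^s\}$. It therefore applies with $d(r)=(r-1)^2$.

For achievability, send the process $U$ in (\ref{U}). By (\ref{close}), its out-of-band power is at most $\Delta$, and its in-band part is within $o(e^{-L})$ of the waveform $X$ constructed there, in root mean square. Hence (\ref{copy}) holds with a different constant, and the rest of that argument is unchanged.\qed

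\section{Discussion and Future Works}\label{S5}

\begin{itemize}
\item Between the two ends, (\ref{whole}) gives the capacity only within a constant factor. The constant in the exponent of Theorem \ref{T2} is also left open.
\item Theorem \ref{T2} relies on a corner. Smooth saturating responses should have a different law at the high-rate end.
\item The EH here is memoryless and insensitive to phase. It would be useful to combine the bandwidth limit with the circuit memory of \cite{Shanin}.
\item The results concern the information capacity (\ref{cap}). Codes and practical receivers for the modulation (\ref{U}) remain to be designed.
\end{itemize}

\section{Conclusions}\label{S6}

We studied SWIPT with a saturating EH driven by a bandlimited waveform, allowing arbitrary stationary inputs. We obtained the RP boundary within a constant factor, its exact asymptotics at maximum power, and the order of its exponent at maximum rate. At both ends, optimal signalling requires dependence among the symbols.

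\appendices

\section{Lemmas}\label{AA}

The first lemma is a local form of an estimate in \cite{KT}.

\begin{lem}\label{L1}
Fix $\ell\ge1$ and let $\mathcal R=[-3,\ell+3]\times[-1,1]\subset\mathbb C$. Consider the functions analytic near $\mathcal R$ and bounded by $1$ on $\mathcal R$. For large $N$, their imaginary parts on $[0,\ell]$ have an $e^{-N}$-net in the uniform norm whose log-cardinality is at most $(\ell+30)N^2/(2\pi)$.
\end{lem}
\textit{Proof}: Put $p=\ell+7$. For $t\in[0,\ell]$, the residue theorem gives
\[
f(t)=\frac1{2\pi i}\oint_{\partial\mathcal R}f(w)\,\frac\pi p\cot\frac{\pi(w-t)}p\,dw .
\]
On the horizontal sides, expand the cotangent as a geometric series. Their contribution to $\im f$ is $\re\sum_{j\ge0}\alpha_je^{2\pi ijt/p}$, with $|\alpha_j|\le2e^{-2\pi j/p}$.

On a vertical side, expand the kernel about the midpoint. Its poles are at distance at least $3$. That side therefore contributes $\im\sum_{j\ge0}\alpha_j'\phi_j(t)$, where $|\alpha'_j|\le C2^{-j}$, and the functions $\phi_j$ are independent of $f$ and bounded by $1$.

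Keep $O(N)$ terms of each of the three series, and round their complex coefficients to a grid of step $e^{-N}/N^2$. The error is at most $e^{-N}$. The logarithm of the number of outcomes is at most
\[
2\sum_{j\ge0}\Big(N-\frac{2\pi j}p\Big)^++4\sum_{j\ge0}(N-j\ln2)^++O(N\ln N)
=\Big(\frac p{2\pi}+\frac2{\ln2}+o(1)\Big)N^2 .
\]
This is below the stated bound.\qed

\begin{lem}\label{L2}
Suppose $d(r)\ge cr^2\min\{1,|r-1|^s\}$. Let $X$ be $C^1$ on an interval $I$ with $|I|\ge1$. Suppose that $D=\int_Id(|X|)\le1$ and that $D\int_I|X'|^2$ is below a sufficiently small constant. Then
\[
\int_I|X|^2\le CD\quad\text{(off)}\qquad\text{or}\qquad\int_I\big||X|^2-1\big|\le C|I|D^{1/s}\quad\text{(on)}.
\]
\end{lem}
\textit{Proof}: By Cauchy--Schwarz, a passage of $|X|$ across $[1/3,2/3]$ takes time at least $(9\int_I|X'|^2)^{-1}$. Since $d\ge c$ on this range, no such passage occurs. If $|X|\le2/3$ throughout, use $r^2\le Cd(r)$. Otherwise $|X|\ge1/3$ throughout, and we use $|r^2-1|\le C(d(r)^{1/s}+d(r))$ and H\"older's inequality.\qed

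For the next lemma, let $W(t)=(X(t),X'(t),X''(t))\in\mathbb C^3$. Let $W_G$ be this vector for the iid $\mathcal{CN}(0,P_a)$ input. It is a nondegenerate Gaussian vector whose law does not depend on $t$. Let $Q_G=\mathcal{CN}(0,P_a+1/S)$.

\begin{lem}\label{L3}
Suppose $D(P_{y_1^n}\|Q_G^n)\le n\delta$ for all $n$, with $\delta>0$ small. Put $k=c_1\sqrt{\ln(1/\delta)}$, where $c_1=c_1(P_a,S)$ is small. Then, uniformly in $t$, we have $\E|W(t)|^2\le C$ and
\begin{align}
\big|\E e^{i\langle\xi,W(t)\rangle}-\E e^{i\langle\xi,W_G\rangle}\big|&\le e^{-k^2},\qquad|\xi|\le k,\label{cf}\\
\Pr\{|W(t)-z|\le1/k\}&\le Ck^{-6}(1+|z|)^{-20}+Ce^{-k^2}.\label{ball}
\end{align}
The hypothesis holds whenever $\E|x_0|^2\le P_a$ and $\Rt(x)\ge\Cp_0-\delta$.
\end{lem}
\textit{Proof}: The last claim follows from $D(P_{y_1^n}\|Q_G^n)\le n\Cp_0-I(x_1^n;y_1^n)$.

Talagrand's inequality \cite{Tal} states that the squared quadratic Wasserstein distance from a law $P$ to $Q=\mathcal N(0,\sigma^2I)$ is at most $2\sigma^2D(P\|Q)$. It couples $y_1^n$ to $Q_G^n$ with squared error at most $C\delta$ per symbol. Concatenate independent copies of this coupling, shift uniformly, and take a weak limit as $n\to\infty$. This gives a jointly stationary pair $(y,y')$ with $y'$ iid $Q_G$ and $\E|y_0-y_0'|^2\le C\delta$. In particular, the input power is bounded.

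Apply (\ref{bern}) to $y-y'$ and divide by the characteristic function of the Gaussian noise contribution. The left side of (\ref{cf}) is then at most $C\sqrt\delta\,|\xi|e^{C|\xi|^2}$, which proves (\ref{cf}).

For (\ref{ball}), choose a Schwartz function $\phi\ge0$ that is at least $1$ on the unit ball and has spectrum in the unit ball. Compare $\E\phi(k(W(t)-z))$ with its Gaussian value using (\ref{cf}).\qed

Under Assumption B, put $g_0(z)=g(|z|)-g(\infty)$. Fix a radial Schwartz function $\varrho$ on $\mathbb C$ whose Fourier transform is $1$ for $|\xi|\le1/2$ and $0$ for $|\xi|\ge1$. For $k\ge1$, define $\varrho_k(z)=k^2\varrho(kz)$ and
\[
e_k=g_0-g_0*\varrho_k,\qquad \Psi(v)=\int_0^ve_k(\sqrt w)\,dw,\qquad b(z)=\sum_i\big(1+k\big||z|-a_i\big|\big)^{-3}.
\]

\begin{lem}\label{L4}
We have $|e_k(z)|\le Ck^{-1}b(z)$ and $|\Psi(|z|^2)|\le Ck^{-2}b(z)$. For smooth $B$,
\begin{equation}\label{sp}
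\int_{\mathbb C}e^{ik\re z}g_0(z)B(z)\,dz=-k^{-5/2}\sum_i\beta_i\sqrt{2\pi a_i}\sum_\pm e^{\pm i(ka_i-\pi/4)}B(\pm a_i)+O(k^{-3}).
\end{equation}
The error is controlled by finitely many derivatives of $B$ on a fixed disc. In particular, $\hat g_0$ is integrable.
\end{lem}
\textit{Proof}: By a smooth radial partition of unity, we may assume that there is one circle, of radius $a$. On each side of it, $g_0$ agrees with a function $g_\pm\in C_c^\infty$. For every $N$,
\[
g_\pm-g_\pm*\varrho_k=O\big(k^{-N}(1+|z|)^{-N}\big).
\]
The difference $g_0-g_\pm$ is Lipschitz and vanishes on the corresponding side. Hence $|e_k(z)|\le C_Nk^{-1}(1+k||z|-a|)^{-N}$. Also $\Psi(\infty)=\pi^{-1}\int e_k=0$. Integrating from $0$ when $|z|\le a$, and from $\infty$ otherwise, bounds $\Psi$.

The integral in (\ref{sp}) equals $-k^{-2}$ times the transform of the distributional Laplacian of $g_0B$. That Laplacian consists of $\beta_iB$ times arc length on each circle, plus a compactly supported function of bounded variation. The latter has transform $O(1/k)$. Stationary phase at the points $\pm a_i$ gives the main term. Taking $B=1$ shows that $\hat g_0(\xi)=O(|\xi|^{-5/2})$.\qed

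\section{Proof of Theorem \ref{T1}}\label{AB}

Fix a small $\epsilon>0$ and a large $\ell$. Constants may depend on these, but not on $S$ or $\Delta$. In the limit $\Lambda/L\to0$ we have $L\to\infty$, $\Lambda\to\infty$ and $1+S=e^{o(L)}$.

\subsection{Converse}

A feasible input satisfies $\Eb\,d(|X|)\le\Delta$, and $\Delta^{1/s}=e^{2-L}$. Put
\[
h=(1-2\epsilon)L/(2\pi),\qquad n=\lfloor\ell h\rfloor,\qquad I=[-L^4,L^4].
\]
Call a realization good if
\[
\int_Id(|X|)\le L^7\Delta,\qquad\int_I|X'|^2\le L^7,\qquad\int_{\mathbb R}\frac{|X(t)|^2}{1+t^2}\,dt\le L^3 .
\]
By Markov's inequality, the bad event has probability $\beta=O(L^{-3})$. By Lemma \ref{L2}, a good realization is off or on. If it is off, then
\[
\sup_I|X|^2\le\int_I|X|^2+2\int_I|X||X'|\le L^Ce^{-L/2}.
\]

\textit{1) An on waveform has an analytic logarithm:} Let $F=XX^*-1$ and $j=\lceil L\rceil$, and define
\[
K(z)=\frac{\sin((2\pi+j/L^2)z)}{\pi z}\left(\frac{\sin(z/L^2)}{z/L^2}\right)^j .
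\]
Its Fourier transform equals $1$ on $[-2\pi,2\pi]$. Thus $F(z)=\int_{\mathbb R}F(t)K(z-t)\,dt$ for complex $z$, and likewise for $X$. Indeed, these identities hold for trigonometric sums. They pass to the limit in mean when the spectral integral is approximated by Riemann sums.

For $|v|\le L$ we have $|K(t+iv)|\le Ce^{2\pi|v|}$. If also $|t|\ge L^4/2$, the bound improves by a factor $(L^2/|t|)^j\le e^{-L}t^{-2}$. For an on realization, it follows that
\begin{equation}\label{strip}
|F(t+iv)|\le L^Ce^{2\pi|v|-L},\qquad|X(t+iv)|\le L^Ce^{2\pi|v|}
\end{equation}
whenever $|t|\le L^3$ and $|v|\le L$.

On the part of this rectangle where $|v|\le(1-\epsilon)L/(2\pi)$, we get $|X(z)||X(\bar z)|\ge1/2$ and $|X(z)|\le e^L$. Hence $X$ has no zeros there, and $|\ln|X||\le L+1$. The gradient estimate for harmonic functions gives $|(\log X)'|\le C$ on $h\mathcal R$. With the principal value at $0$, we conclude that $|\log X(h\zeta)|\le CL$ for $\zeta\in\mathcal R$.

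\textit{2) Description of a block:} Apply Lemma \ref{L1} with $N=\Lambda/2$. It specifies the phase on $[0,n]$ within
\[
CLe^{-\Lambda/2}=C((1+S)L)^{-1/2}.
\]
By (\ref{strip}), the modulus is within $L^Ce^{-L}$ of $1$.

Let $M$ record whether the realization is bad, off or on, together with the element of the net in the last case. On the good event, $M$ determines estimates with $S|x_l-\hat x_l|^2\le C/L$ for $1\le l\le n$. The power constraint gives $\Pr\{\text{on}\}\le(1+o(1))P_a$. On the bad event, the conditional power is at most $1/\beta$. Therefore
\begin{align*}
n\Rt(x)&\le H(M)+I(x_1^n;y_1^n\mid M)\\
&\le\ln3+(1+o(1))P_a\frac{(\ell+30)\Lambda^2}{8\pi}+\frac{Cn}L+n\beta\ln\Big(1+\frac S\beta\Big).
\end{align*}
All terms except the second are $o(\Lambda^2)$. Divide by $n$, and then let $\ell\to\infty$ and $\epsilon\to0$. This proves the upper bound in (\ref{sharp}).

\subsection{Achievability}

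It suffices to treat $P_a=1$, since we can then mix with silence.

\textit{1) The input:} Choose a Schwartz function $\psi$ with orthonormal integer translates and spectrum in $[0,2\pi(1+\epsilon)]$, namely a smooth root-Nyquist pulse. Set
\[
h=\frac L{2\pi-4\epsilon},\quad m=\Big\lceil\frac L{\Lambda^2}\Big\rceil,\quad B=\Big\lfloor\frac\Lambda{4\pi(1+\epsilon)}\Big\rfloor,\quad\omega_b=\frac{2\pi(1+\epsilon)b}h,\quad A_b=\frac{c_2e^{-h\omega_b}}\Lambda .
\]
The pulses $\psi_{b,j}(t)=\psi(t/h-j)e^{i\omega_bt}$ are orthogonal, with squared norm $h$. Take independent variables $\xi_{b,j}$ uniform on the unit disc, $\sigma$ uniform on $[0,h)$, and $\alpha$ uniform on $[0,2\pi)$. Put
\[
q(t)=\sum_{b=1}^B\sum_{j\in\mathbb Z}A_b\xi_{b,j}\psi_{b,j}(t+\sigma),\qquad p=1+q .
\]
For a small constant $c_2$, we have $|q(z)|\le1/2$ on $|\im z|\le h$. With $\omega_c=-\pi+2\epsilon$, define the stationary process
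\begin{equation}\label{U}
U(t)=e^{i(\omega_ct+\alpha)}\Big(\frac{p^*(t)}{p(t)}\Big)^m=e^{i(\omega_ct+\alpha+\theta(t))},\qquad\theta=-2m\im\log p .
\end{equation}
Cauchy's estimate gives $|\theta'|\le2m/h$ on the real line.

\textit{2) The envelope:} The spectrum of $(p^*)^m$ lies in $[-m\omega_{B+1},0]$, and $m\omega_{B+1}=O(1/\Lambda+\Lambda/L)=o(1)$. The spectrum of $p^{-m}$, a power series in $q$, lies in $[0,\infty)$. Thus $U$ has no spectrum below $-\pi+3\epsilon/2$.

Choose $\hat\kappa\in C_c^\infty(-\pi,\pi)$ equal to $1$ on $[-\pi+\epsilon,\pi-\epsilon]$. Then $U-\kappa*U$ is obtained from $U(\cdot-ih)$ by the Fourier multiplier
\[
(1-\hat\kappa(\omega))\,\mathbf 1_{\omega>0}\,e^{-h\omega}.
\]
Its kernel has $L^1$ norm at most $Che^{-h(\pi-\epsilon)}$, as follows from the $L^2$ norms of the multiplier and its derivative. Also $|U(t-ih)|\le3^me^{h\omega_c}$. Since $m=o(L)$,
\[
\sup|U-\kappa*U|\le Ch3^me^{-h(2\pi-3\epsilon)}=Ch3^me^{-\epsilon h}e^{-L}=o(e^{-L}).
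\]
Let $X$ be $\kappa*U$ rescaled to unit power, and let $x_l=X(l)$. Then
\begin{equation}\label{close}
\sup|X-U|=o(e^{-L}).
\end{equation}
By (\ref{A}), $\Pd(x)=1-\Eb\,d(|X|)\ge1-\Delta$.

\textit{3) Estimating the phase:} We may assume $\Rt(x)\le R_0:=\Lambda^2/L$, since otherwise there is nothing to prove. Put $D=R_0/S$, and note that $D\ge e^{-2L}$. Let $n\to\infty$ with all other parameters fixed. Terms written $O_n(1)$ stay bounded in this limit.

All information quantities below are conditional on $(\sigma,\alpha)$. We have
\[
I_n:=I(\xi;y_1^n\mid\sigma,\alpha)\le n\Rt(x)+o(n).
\]
Draw $\tilde\xi$ from the conditional law of $\xi$ given $(y_1^n,\sigma,\alpha)$, conditionally independently of $\xi$. Mark the resulting signals with tildes.

For the complex Gaussian channel, the derivative of mutual information in $S$ is the minimum mean-square error, which is nonincreasing \cite{GSV}. That error is thus at most $I_n/S$, and for large $n$,
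\begin{equation}\label{copy}
\E\sum_{l=1}^n|x_l-\tilde x_l|^2\le2I_n/S\le3nD .
\end{equation}
The bounded signal $X-\tilde X$ has spectrum in a compact subset of $(-\pi,\pi)$, so a Schwartz kernel interpolates it from its samples. With $\varphi=\theta-\tilde\theta$, (\ref{close}) and (\ref{copy}) give
\begin{equation}\label{wrap}
\E\int_0^n|e^{i\varphi}-1|^2\le CnD+O_n(1).
\end{equation}

Divide $[0,n]$ into intervals of length $w=h/(8m)$. On each, $\varphi$ varies by at most $1/2$. Let $N(t)$ be the integer nearest to the value of $\varphi/2\pi$ at the left endpoint. Then $|\varphi-2\pi N|\le\pi+1/2$, so $|\varphi-2\pi N|\le C|e^{i\varphi}-1|$. The estimate $\theta^\circ=\tilde\theta+2\pi N$ therefore satisfies
\begin{equation}\label{phase}
\E\int_0^n|\theta-\theta^\circ|^2\le CnD+O_n(1).
\end{equation}

Successive values of $N$ differ by $0$ or $\pm1$. A change requires $|e^{i\varphi}-1|\ge1$ throughout the preceding interval. By (\ref{wrap}), the mean fraction of changes is at most $CD\le CR_0$. Since $R_0\ge1/L$ and $1/w\le C(L^{-1}+\Lambda^{-2})$, concavity of entropy gives
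\begin{equation}\label{slip}
\limsup_{n\to\infty}\frac{H(N)}n\le\frac{\min\{\ln3,\ CR_0\ln L\}}w\le\frac{C\ln L}L=o(R_0).
\end{equation}

\textit{4) Estimating the data:} The function $f=\log p$ is bounded by $\ln2$ and has spectrum in $[\omega_1,\infty)$. Moreover $\theta=im(f-\bar f)$. Let $\Pi_+$ be the orthogonal projection of $L^2(\mathbb R)$ onto positive frequencies, and let $\chi=\mathbf 1_{[0,n]}$. Then
\[
\|(im)^{-1}\Pi_+(\chi\theta)-\chi f\|_2=O_n(1).
\]
To see this, convolve $\chi$ with a Schwartz function of integral $1$ and spectrum in $(-\omega_1,\omega_1)$. This changes $\chi$ by $O_n(1)$ in $L^2$, and makes the displayed difference zero.

Estimate $f$ by $(im)^{-1}\Pi_+(\chi\theta^\circ)$, projected pointwise onto the disc of radius $\ln2$. Exponentiating gives an estimate of $q$ on $[0,n]$. By (\ref{phase}), its expected squared $L^2$ error is at most $CnD/m^2+O_n(1)$.

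Put $J=\lfloor n/h\rfloor$. The function $\chi q$ is within $O_n(1)$ in $L^2$ of the part of its defining series with $1\le j\le J$. Project the estimate onto these pulses. Bessel's inequality gives estimates $\xi^\circ_{b,j}$, determined by $(\tilde\xi,N,\sigma)$, such that for large $n$,
\[
\frac1J\sum_{j=1}^J\E|\xi_{b,j}-\xi^\circ_{b,j}|^2\le\frac{CD}{m^2A_b^2}\qquad(1\le b\le B).
\]
The $\xi_{b,j}$ are independent, each with differential entropy $\ln\pi$. Data processing and the Gaussian maximum entropy bound yield
\[
I_n+H(N)\ge I(\xi;\xi^\circ\mid\sigma,\alpha)\ge J\sum_{b=1}^B\ln\frac{m^2A_b^2}{CD}\ge J\sum_{b=1}^B\big(\Lambda-4\pi(1+\epsilon)b-C\ln\Lambda\big).
\]
Together with (\ref{slip}), this gives
\[
\Rt(x)\ge(1-o(1))\frac{\Lambda^2}{8\pi(1+\epsilon)h}.
\]
Letting $\epsilon\to0$ proves (\ref{sharp}).

\subsection{The whole region}

We always have $\Cp\le\ln(1+S)$. By (\ref{sharp}), there is $\eta>0$ such that $\Cp(P_a-\Delta)\asymp\Lambda^2/L$ whenever $\Lambda/L\le\eta$. This proves (\ref{whole}) in that range.

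If $\Lambda/L>\eta$, the right side of (\ref{whole}) has order $\ln(1+S)$. Decrease $\Delta$ until the new parameters satisfy $\Lambda'/L'=\eta$. Monotonicity gives $\Cp(P_a-\Delta)\ge c\eta\Lambda'\ge c\eta\ln(1+S)$.\qed

\section{Proof of Theorem \ref{T2}}\label{AC}

Throughout, $V=|X|^2$ and $\mu=(1+kV'^2)^{-1}$, where primes denote time derivatives. We use
\begin{equation}\label{mu}
\mu+kV'^2\mu=1,\qquad|V'\mu|\le k^{-1/2},\qquad|(V'\mu)'|\le|V''|\mu .
\end{equation}

\subsection{Converse}

Let $\E|x_0|^2\le P_a$ and $\Rt(x)\ge\Cp_0-\delta$, and take $k$ from Lemma \ref{L3}. By (\ref{cf}), the mean of $g_0*\varrho_k$ is within $Ce^{-k^2}$ of its Gaussian value. We will show that
\begin{equation}\label{goal}
|\Eb\,e_k(X)|\le Ck^{-5/2}.
\end{equation}
The same bound applies to the Gaussian input. It follows that $|\Pd(x)-P_G|\le C(\ln(1/\delta))^{-5/4}$, which is the required converse.

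Let $\chi=\chi_0(X'/k)$, where $0\le\chi_0\le1$ is smooth, equals $1$ on the unit disc, and vanishes outside the disc of radius $2$. The process $\Phi=k\Psi(V)V'\mu\chi$ is bounded, and $\Phi(0)$ and $\Phi(1)$ have the same law. Hence $\Eb\,\Phi'=0$, where
\[
\Phi'=e_k(X)(1-\mu)\chi+k\Psi(V)(V'\mu)'\chi+k\Psi(V)V'\mu\chi' .
\]
Lemma \ref{L4}, (\ref{bern}) and (\ref{mu}) show that the last term has mean modulus $O(k^{-5/2})$. They also give $\Eb|e_k(X)|(1-\chi)=O(k^{-3})$. Consequently,
\begin{equation}\label{turn}
|\Eb\,e_k(X)|\le Ck^{-1}\Eb\big[b(X)\mu(1+|V''|)\chi\big]+Ck^{-5/2}.
\end{equation}

We have $|V''|\le2|X'|^2+2|X||X''|$, and $|z|b(z)$ is bounded. The bracket in (\ref{turn}) is therefore at most $C(k^2+|W|)$. By the second moment bound, the event $|W|>k^4$ contributes $O(k^{-4})$ to its mean.

Cover the remaining ball by cubes of diameter $1/k$. Write $z=(z_0,z_1,z_2)$ and $\mu(z)=(1+4k(\re\bar z_0z_1)^2)^{-1}$. Within a cube, $b$ changes by a bounded factor and $\mu$ by a factor at most $C(1+|z|)^2$. By (\ref{ball}), the ball contributes at most
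\[
C\int_{\mathbb C^3}b(z_0)\mu(z)(1+|z|)^{-16}dz+k^Ce^{-k^2}.
\]
The integral of $\mu$ over the component of $z_1$ parallel to $z_0$ is $\pi/(2|z_0|\sqrt k)$. The weight is integrable in the other three real coordinates of $(z_1,z_2)$. Finally, $\int b(z_0)|z_0|^{-1}dz_0\le C/k$. The mean of the bracket is thus $O(k^{-3/2})$, which proves (\ref{goal}).

\subsection{Achievability}

Unless indicated otherwise, expectations here refer to the iid $\mathcal{CN}(0,P_a)$ law $\gamma$. A quantity is called negligible if it is $O(e^{-ck^2})$.

\textit{1) A bounded oscillating function:} Let $J_0,J_1$ be the Bessel functions, and define
\[
Q(x)=\sum_{i=0}^4\int_1^2|X^{(i)}|^2,\qquad w_t=V(t)V''(t)^2e^{-Q(x)},\qquad f=k\int_1^2J_0(k|X(t)|)\,w_t\,dt .
\]
We claim that $|f|\le C_1$, uniformly in $x$ and $k\ge1$.

On $[1,2]$, the function $V$ and its first three derivatives are bounded by $C(1+Q)$. Integration by parts gives
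\begin{equation}\label{atan}
\int_1^2V''^2\mu=k^{-1/2}\int_1^2V''\,\big(\arctan(\sqrt k\,V')\big)'\le Ck^{-1/2}(1+Q).
\end{equation}
The function $\Gamma(v)=2\sqrt v\,J_1(k\sqrt v)/k$ has derivative $J_0(k\sqrt v)$. By (\ref{mu}),
\[
e^Qf=k\int_1^2J_0(k\sqrt V)\,VV''^2\mu+k^2\int_1^2(\Gamma(V))'\,VV''^2V'\mu .
\]
We have $|vJ_0(k\sqrt v)|\le Ck^{-1/2}v^{3/4}$ and $|\Gamma(v)|\le Ck^{-3/2}v^{1/4}$. Apply (\ref{atan}) to the first term. In the second, integrate by parts and use (\ref{mu}) and (\ref{atan}). Both terms are at most $C(1+Q)^C$ in modulus, which proves the claim.

Let $T$ be a large fixed integer, and let $f_j$ be the translate of $f$ to the window $[jT+1,jT+2]$. Put $J=\lceil k^6\rceil$ and $n=JT$. With $\lambda=\pm1/(2C_1)$, define a probability law $\nu$ by the Riesz product
\begin{equation}\label{riesz}
\Pi=\prod_{j=0}^{J-1}(1+\lambda f_j),\qquad d\nu=\frac{\Pi}{\E\Pi}\,d\gamma .
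\end{equation}

\textit{2) The noise hides the perturbation:} Let $\mathbf s_t=(\sinc(t-l))_l\in\ell^2$. Recall that $J_0(k|z|)$ is the average of $e^{ik\re(e^{-i\alpha}z)}$ over $\alpha$. For a set $\mathcal S$ of $r$ indices, $f_{\mathcal S}=\prod_{j\in\mathcal S}f_j$ is therefore $k^r$ times an average of functions $e^{i\langle\xi,x\rangle}A(x)$. Here
\[
\xi=k\sum_{j\in\mathcal S}e^{i\alpha_j}\mathbf s_{t_j},\qquad t_j\in[jT+1,jT+2],
\]
and $A$ is the product of the corresponding translates of $w_t$.

For a unit vector $\eta\in\ell^2$, the map $\zeta\mapsto A(x+\zeta\eta)$ continues from real $\zeta$ to an entire function. This function is bounded by $C^re^{C(\im\zeta)^2}$, uniformly in $x$. Indeed, write $\zeta=\zeta_1+i\zeta_2$, and let $Q_j$ be the translates of $Q$. The continuation of $Q_j$ has real part
\[
Q_j(x+\zeta_1\eta)-\zeta_2^2Q_j(\eta).
\]
Each polynomial factor is at most $C(1+Q_j(x+\zeta_1\eta)+\zeta_2^2Q_j(\eta))^3$. Lastly, $\sum_jQ_j(\eta)\le C$ by Plancherel's theorem.

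Given $y$, the coordinate of $x$ along $\xi$ is Gaussian with a fixed variance, and is independent of the orthogonal coordinates. Shift its contour of integration by $i\epsilon|\xi|$, with $\epsilon$ a small constant. This gives
\begin{equation}\label{osc}
\big|\E[e^{i\langle\xi,x\rangle}A\mid y]\big|\le C^re^{(-\epsilon+C\epsilon^2)|\xi|^2}\le C^re^{-c|\xi|^2}.
\end{equation}
The same bound holds given $X(\tau)$ instead of $y$, with $\xi$ replaced by its projection $\xi^\perp$ orthogonal to $\mathbb C\mathbf s_\tau$.

Let $\mathcal S'=\{j\in\mathcal S:|t_j-\tau|\ge1\}$, so that $|\mathcal S'|\ge r-1$. We claim that
\begin{equation}\label{freq}
|\xi^\perp|^2\ge ck^2|\mathcal S'|,\qquad|\xi|^2\ge ck^2r .
\end{equation}
Take a Schwartz function $\phi$ with spectrum in $(-\pi,\pi)$ and $\phi(0)=1$, and put
\[
Y(t)=\sum_{j\in\mathcal S'}e^{i\alpha_j}\phi(t-t_j)\frac{t-\tau}{t_j-\tau}.
\]
Each summand is at most $C(1+|t-t_j|)^{-2}$ in modulus. The sample sequence of $Y$ is orthogonal to $\mathbb C\mathbf s_\tau$ and has squared norm at most $C|\mathcal S'|$. Its inner product with $\xi$ is at least $k|\mathcal S'|(1-C/T^2)$. For large $T$ this proves the first claim. Taking $\tau$ far from all windows gives the second.

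By (\ref{osc}) and (\ref{freq}), $|\E[f_{\mathcal S}\mid y]|\le(Cke^{-ck^2})^r$. There are at most $J^r$ sets of size $r$. Hence $\E[\Pi\mid y]-1$ is uniformly negligible, and so is $\E\Pi-1$. Under $\nu$, the output has density $1+O(e^{-ck^2})$ relative to the Gaussian output. It follows that
\begin{equation}\label{rate}
\tfrac1nI_\nu(x_0^{n-1};y_0^{n-1})\ge\Cp_0-O(e^{-ck^2}),\qquad
\E_\nu\Big|\sum_lc_lx_l\Big|^2\le\big(P_a+O(e^{-ck^2})\big)\sum_l|c_l|^2
\end{equation}
for every $(c_l)\in\ell^2$.

\textit{3) The gain in delivered power:} Expand (\ref{riesz}) in $\int_0^n\E[\Pi\,g_0(X(\tau))]\,d\tau$ and condition on $X(\tau)$. By (\ref{osc}) and (\ref{freq}), the terms with $r\ge2$ have a negligible sum. So do the parts of the terms with $r=1$ in which $|t_j-\tau|\ge1$. Using stationarity and rotation invariance, we obtain
\begin{equation}\label{gain}
\frac1n\int_0^n\E_\nu g(|X(\tau)|)\,d\tau=P_G+\frac{\lambda M_k}T+O(e^{-ck^2}),
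\end{equation}
where
\[
M_k=k\int_1^2\int_{|\tau-t|\le1}\E\big[e^{ik\re X(t)}w_t\,g_0(X(\tau))\big]\,d\tau\,dt .
\]
Substitute $\tau=t+v/k$, and let $p_G$ be the density of $\mathcal{CN}(0,P_a)$. Then
\begin{gather*}
M_k=\int_1^2\int_{-k}^k\int_{\mathbb C}e^{ik\re z}g_0(z)B_{k,t,v}(z)\,dz\,dv\,dt,\\
B_{k,t,v}(z)=p_G(z)\,\E\big[e^{ik\re(X(t)-X(\tau))}w_t\mid X(\tau)=z\big].
\end{gather*}

Under this conditioning, $x=x^\perp+z\mathbf s_\tau$. The coefficient of $\re z$ in the phase is $k(\sinc(v/k)-1)=O(|v|)$. Derivatives of $w_t$ in $z$ are again polynomials times $e^{-Q}$, and obey the same bounds as $A$. Also
\[
|\xi^\perp|^2=k^2(1-\sinc^2(v/k))\ge cv^2 .
\]
The contour shift thus bounds each fixed $z$-derivative of $B_{k,t,v}$ by $Ce^{-cv^2}$, uniformly in $k$. As $k\to\infty$,
\[
B_{k,t,v}(z)\to p_G(z)\,\E\big[e^{-iv\re X'(t)}w_t\mid X(t)=z\big].
\]
By Fourier inversion, the integral of this limit over $v$ at $z=a_i$ is a positive multiple of
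\[
\E[w_t\mid X(t)=a_i,\ \re X'(t)=0]>0 .
\]
It has the same value at $z=-a_i$. Now (\ref{sp}) and dominated convergence give
\[
M_k=-k^{-5/2}\Big(\sum_i\beta_i\,\rho_i\cos(ka_i-\pi/4)+o(1)\Big),\qquad\rho_i>0 .
\]
The trigonometric sum is not identically zero. Its mean square over every sufficiently long interval is bounded below. Hence $|M_k|\ge ck^{-5/2}$ on a set of large $k$ with bounded gaps. Take such a $k$, and choose the sign of $\lambda$ so that $\lambda M_k>0$.

\textit{4) A stationary input:} Concatenate independent copies of $x_0^{n-1}$ drawn from $\nu$, and shift uniformly. The blocks have mean zero, because $\nu$ is rotation invariant. By (\ref{rate}), replacing the symbols outside a block changes $X(t)$, for $0\le t\le n$, by a variable with mean square at most
\[
C\sum_{l\notin[0,n-1]}\sinc^2(t-l)\le\frac C{1+\min\{t,n-t\}} .
\]
Since $g$ is Lipschitz, (\ref{gain}) changes by $O(n^{-1/2})=O(k^{-3})$. Mixing with silence with negligible probability restores the power constraint.

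The resulting input delivers at least $P_G+ck^{-5/2}$ at a rate at least $\Cp_0-O(e^{-ck^2})$. Choosing an admissible $k\asymp u^{-2/5}$ with $ck^{-5/2}\ge u$ completes the proof.\qed

\section{Proof of Theorem \ref{T3}}\label{AD}

\textit{1) The high-power end:} Consider one iid component, with power $P$ and waste $D=\Eb\,d(|X|)$. The waste averages to at most $\Delta$ over the components. By Jensen's inequality, it suffices to show that $\Rt\le C(D^c+D)$ for some $c\in(0,1)$. Since $\Rt\le SP\le S(\sup g+D)$, we may assume that $D$ is small.

Outside an event of probability $CD^{1/4}$, we have $\int_0^1d(|X|)\le D^{3/4}$ and $\int_0^1|X'|^2\le D^{-1/4}$. By Lemma \ref{L2}, $|X|^2$ is then within $\eta=CD^{3/(4s)}$ of a constant in $L^1[0,1]$.

Take independent copies $x_0',x_1',x_2'$ of the symbols and put $z_i=x_i'-x_i$. Apply the preceding statement to the eight sequences obtained by replacing any subset of these three symbols. The mixed difference of $|X|^2$ in positions $i\ne j$ is
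\[
2\re(z_i\bar z_j)\,\sinc(t-i)\sinc(t-j).
\]
The product of sinc functions is not constant, so $|\re(z_i\bar z_j)|\le C\eta$ for all three pairs. Among three lines through the origin of the plane, two meet at an angle of at most $\pi/3$. Therefore $\min_i|z_i|^2\le C\eta$, outside an event of probability $CD^{1/4}$.

The $z_i$ are iid, so $\Pr\{|z_0|^2>C\eta\}\le CD^{1/12}$. There is thus a point $x_*$ with $\beta:=\Pr\{|x_0-x_*|^2>C\eta\}\le CD^{1/12}$. With $H_2$ the binary entropy,
\[
\Rt\le H_2(\beta)+CS\eta+\beta\ln(1+SP/\beta)\le CD^c .
\]

\textit{2) The high-rate end:} Suppose that a feasible mixture has rate at least $\Cp_0-\delta^2$. The divergences $D(P_{y_0}\|Q_G)$ of its components average to at most $\delta^2$. Components with divergence above $\delta$ have total weight at most $\delta$, and change the delivered power by $O(\delta)$. Lemma \ref{L3} applies to each remaining component.

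As before, the part $g_0*\varrho_k$ contributes $O(e^{-k^2})$ to $\Pd-P_G$. Summing (\ref{ball}) over cubes gives $\E\,b(X(t))\le C/k$. Hence $|\E e_k(X(t))|\le Ck^{-2}$ for every $t$.

Put $t_0=C_2\sqrt{\ln k}/k$, and let $t\in[t_0,1-t_0]$ and $|\xi|\ge k/2$. The numbers $|\xi\sinc(t+l)|$, $l=1,2,\dots$, start at a value at least $kt_0/(2\pi)$. They decrease to zero with successive ratios at least $1/2$. One of them therefore lies in $[kt_0/(4\pi),kt_0/(2\pi)]$. Keep only that factor in the characteristic function of $X(t)$. By (\ref{cf}),
\[
|\E e^{i\langle\xi,X(t)\rangle}|\le e^{-ck^2t_0^2}+e^{-k^2}\le k^{-3}
\]
for large $C_2$. The transform of $e_k$ is supported in $|\xi|\ge k/2$ and has bounded $L^1$ norm. So $|\E e_k(X(t))|\le Ck^{-3}$ for these $t$.

Averaging over $t$, and applying the same bounds to the Gaussian input, gives
\[
|\Pd-P_G|\le Ck^{-3}\sqrt{\ln k}.
\]
Since $k^2\asymp\ln(1/\delta)$, a gain of $u$ forces $\ln(1/\delta)\le u^{-2/3-o(1)}$.\qed

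\end{document}
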